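\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[A discrete Ehrhart inequality]{A sharp discrete form of Ehrhart's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\dm}{\mathfrak{m}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
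\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $S\subset\Z^n$ be a finite full-dimensional set, and let $P$ be its convex
hull, translated so that the centroid of $S$ is at the origin. We prove that
$\#S\leq\binom{n+(n+1)/\lambda}{n}$ if $\lambda P$ has no nonzero interior
lattice point, and more generally if all such points lie in one open half-space
through the origin. Only dilated unimodular simplices give equality. This yields
the Berg--Henk lattice point bound for convex bodies whose lattice points sum to
zero, and a strengthening of Ehrhart's volume inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

A convex body $K\subset\R^n$ is called \emph{centered} if its barycenter is the
origin. Put $I(K):=\Int(K)\cap\Z^n$. Ehrhart \cite{E} conjectured that a centered
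body with $I(K)=\{0\}$ has volume at most $(n+1)^n/n!$, which is the volume of
the simplex
\[
\Sigma_n:=\{x\in\R^n\,|\,x_1,\dots,x_n\geq -1,\ x_1+\cdots+x_n\leq 1\}.
\]
Berman and Berndtsson \cite{BB} obtained this bound for centered bodies contained
in the orthant $\{x_1,\dots,x_n\geq -1\}$ (see also \cite{NP}). The conjecture
was proved in \cite{O}, and its equality case in \cite{L}.

The corresponding question for the number of lattice points was raised by Berg
and Henk \cite{BH}. Let $\lambda_1(K)$ be the largest $\lambda>0$ with
$I(\lambda K)=\{0\}$. They conjectured that
\begin{equation}\label{BH_eq}
\#(K\cap\Z^n)\leq\binom{n+\lceil(n+1)/\lambda_1(K)\rceil}{n}
\end{equation}
for every centered body $K$. They proved this for simplices and for planar bodies
with $\lambda_1(K)\geq 1$. For K-semistable Fano manifolds, Lyu and Zhang
\cite{LZ} recently proved the analogous bound for the numbers of
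pluri-anticanonical sections. Its toric case is \eqref{BH_eq} for integral
dilates of centered smooth reflexive polytopes.

We determine the optimal bound when the center, like the size, is measured by
the counting measure. No condition is placed on the shape of the set, and the
absence of interior lattice points is replaced by a one-sided condition. Let
$\Delta_n:=\conv\{0,e_1,\dots,e_n\}$ be the standard simplex.

\begin{thm}[Main Theorem]\label{mainthm}
Let $S\subset\Z^n$ be a finite set not contained in an affine hyperplane, and put
\[
p:=\frac{1}{\#S}\sum_{m\in S}m,\qquad P:=\conv(S)-p.
\]
Let $\lambda>0$, and assume that the origin is not a convex combination of
nonzero points of $I(\lambda P)$. Then
\[
\#S\leq\binom{n+\tau}{n},\qquad\text{where }\ \tau:=\frac{n+1}{\lambda}.
\]
Equality holds exactly when $\tau$ is an integer and $S$ is unimodularly
equivalent to $\tau\Delta_n\cap\Z^n$.
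\end{thm}

The first consequence is \eqref{BH_eq}, without the ceiling, for a class of
bodies in every dimension.

\begin{corollary}\label{BH_cor}
Let $K\subset\R^n$ be a convex body with $0\in\Int(K)$ whose lattice points sum
to zero. Then
\[
\#(K\cap\Z^n)\leq\binom{n+(n+1)/\lambda_1(K)}{n}.
\]
Equality holds exactly when $K=\gamma(q\Sigma_n)$ for some $\gamma\in\GL_n(\Z)$
and $q\in\Z_{>0}$.
\end{corollary}

For example, this applies to every body invariant under a finite subgroup of
$\GL_n(\Z)$ with no nonzero fixed vector. Such a body is centered, so the
conjecture of Berg and Henk holds for it. We do \emph{not} prove their conjecture
in full, since the lattice points of a centered body need not sum to zero. Remark
\ref{general_rmk} records what we obtain for an arbitrary body.

Passing to finer and finer lattices gives the second consequence.

\begin{corollary}\label{vol_cor}
Let $K\subset\R^n$ be a centered convex body with $\vol(K)>(n+1)^n/n!$. Then the
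origin is a convex combination of nonzero interior lattice points of $K$.
\end{corollary}

The theorem of \cite{O} provides one nonzero interior lattice point. Corollary
\ref{vol_cor} provides a set of them which plays the role of the pair $\pm u$ in
Minkowski's theorem. It also contains the result of \cite{BB} quoted above,
because in that case $I(K)\subset\Z_{\geq 0}^n$.

The proof of Theorem \ref{mainthm} estimates one quantity from both sides. This
is the mean order of vanishing $\bar a(S)$, at a point of $(\C^*)^n$, of the
Laurent polynomials supported on $S$ (Definition \ref{order_dfn}). The lower
bound is a count of jets. It is the finite-level version of Fujita's argument
\cite[Theorems 2.3 and 5.1]{F}, and is used in a similar way in \cite{LZ}. The
upper bound is the following.

\begin{thm}[{see Theorem \ref{order_thm}}]\label{order_intro_thm}
Under the assumptions of Theorem \ref{mainthm}, we have $\bar a(S)\leq n/\lambda$.
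\end{thm}

The idea of applying Berndtsson's convexity theorem \cite{Bern} to a ray of
weights built from orders of vanishing on the torus is taken from \cite{O}.
Related slope arguments appear in \cite{Ber, BL}. In \cite{O} the ray starts from
a solution of a real Monge--Amp\`ere equation and involves all large dilates of
the body, and the Bergman space has dimension one. We make two changes. First, we
start from a balanced weight in the sense of Donaldson \cite{D}, which gives an
exact estimate for the given finite set. For Fano manifolds, the relation between
balanced metrics and mean orders of vanishing is due to Rubinstein, Tian and Zhang
\cite{RTZ}. Second, we allow a Bergman space of any dimension, and we move the
point of vanishing to infinity so that the reproducing kernel tends to a constant.

Section \ref{prelim_section} contains the count of jets and the facts on Bergman
kernels that we need. Balanced weights are constructed in Section
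\ref{balanced_section}. Section \ref{order_section} proves Theorem
\ref{order_intro_thm}, with a supplement for the case of equality. Theorem
\ref{mainthm} and its corollaries are deduced in Section \ref{proof_section}.

We always assume $n\geq 1$. For real $x\geq 0$ we write
$\binom{n+x}{n}:=\prod_{i=1}^n(1+x/i)$. Two sets are \emph{unimodularly
equivalent} if they differ by an affine automorphism of $\Z^n$. On
$\T:=(\C^*)^n$ we use the coordinates $x_j=\log|z_j|^2$ and $\theta_j=\arg z_j$,
and the Haar measure $d\nu=(2\pi)^{-n}dx\,d\theta$. Thus
$|z^m|^2=e^{\langle m,x\rangle}$ for $m\in\Z^n$.

\section{Preliminaries}\label{prelim_section}

\subsection{Orders of vanishing}

For a finite set $S\subset\Z^n$, let $V(S)$ be the span of the monomials $z^m$
with $m\in S$. For $w\in\T$ and $l\in\Z$, let $\sF_w^lV(S)$ be the subspace of
the elements vanishing to order at least $l$ at $w$. Its dimension does not depend
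on $w$, because $V(S)$ is invariant under the translations of $\T$.

\begin{definition}\label{order_dfn}
Let $N=\#S\geq 1$. The \emph{orders} of $S$ are the integers
$0\leq a_1\leq\dots\leq a_N$ such that
\[
\dim\sF_w^lV(S)=\#\{i\,|\,a_i\geq l\}\qquad\text{for all }l.
\]
Their mean is denoted by $\bar a(S)$. A basis $f_1,\dots,f_N$ of $V(S)$ is
\emph{adapted to $w$} if each $\sF_w^lV(S)$ is spanned by the $f_i$ with
$a_i\geq l$.
\end{definition}

Every Hermitian inner product on $V(S)$ has an orthonormal basis adapted to $w$.

\begin{lemma}\label{jet_lem}
Write $N=\binom{n+\sigma}{n}$ with $\sigma\in\R_{\geq 0}$. Then
\[
\bar a(S)\geq\frac{n}{n+1}\,\sigma.
\]
If equality holds, then $\sigma$ is an integer, $a_N=\sigma$, and the map
$V(S)\to\sO_{\T,w}/\dm_w^{\sigma+1}$ is bijective.
\end{lemma}

\begin{proof}
Put $q:=\lfloor\sigma\rfloor$. Vanishing to order at least $l$ imposes at most
$\binom{n+l-1}{n}$ linear conditions. Hence
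\begin{equation}\label{jet_eq}
\sum_{i=1}^Na_i=\sum_{l\geq 1}\dim\sF_w^lV(S)
\geq\sum_{l=1}^{q+1}\left(N-\binom{n+l-1}{n}\right).
\end{equation}
The right-hand side is $(q+1)N-\binom{n+q+1}{n+1}$. Consider
\[
F(y):=\left(q+1-\frac{n}{n+1}\,y\right)\binom{n+y}{n},\qquad q\leq y\leq q+1.
\]
This is a product of positive nonconstant affine functions, so $\log F$ is
strictly concave. Also $F(q)=F(q+1)=\binom{n+q+1}{n+1}$. Therefore
\[
\sum_{i=1}^Na_i-\frac{n}{n+1}\,\sigma N\geq F(\sigma)-F(q)\geq 0,
\]
and the last inequality is strict unless $\sigma=q$.

In the case of equality, $\sigma=q$ and \eqref{jet_eq} is an equality term by
term. The term $l=q+1$ gives $\sF_w^{q+1}V(S)=0$. So the map to
$\sO_{\T,w}/\dm_w^{q+1}$ is injective, and both spaces have dimension $N$. It is
thus bijective, and $a_N=q$.
\end{proof}

\subsection{Bergman kernels}

For a smooth function $\Psi\colon\T\to\R$, let $\sH(\Psi)$ be the Hilbert space of
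holomorphic functions $h$ on $\T$ with
\[
\|h\|_\Psi^2:=\int_\T|h|^2e^{-\Psi}d\nu<\infty.
\]
Its Bergman kernel on the diagonal is
$K_\Psi(w):=\sup\{|h(w)|^2\,|\,\|h\|_\Psi\leq 1\}$.

\begin{lemma}\label{space_lem}
Let $Q\subset\R^n$ be a convex body, and put
$h_Q(x):=\max_{y\in Q}\langle y,x\rangle$. If $\Psi-h_Q(x)$ is bounded on $\T$,
then the monomials $z^u$ with $u\in I(Q)$ form a basis of $\sH(\Psi)$.
\end{lemma}

\begin{proof}
Let $h=\sum_uc_uz^u$ be the Laurent expansion of a holomorphic function on $\T$.
By Parseval's identity, $\|h\|_\Psi^2$ is comparable to
\[
\sum_{u\in\Z^n}|c_u|^2\int_{\R^n}e^{\langle u,x\rangle-h_Q(x)}dx.
\]
If $u\in\Int(Q)$, the integrand decays exponentially. Otherwise the exponent is
nonnegative along some ray. It is a Lipschitz function, so it is bounded below on
a tube around that ray, and the integral diverges.
\end{proof}

\begin{thm}[{Berndtsson \cite[Theorem 1.1]{Bern}}]\label{bern_thm}
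Let $\Psi(\zeta,z)$ be a smooth plurisubharmonic function on $\C\times\T$. For
each $w\in\T$, the function $\zeta\mapsto\log K_{\Psi(\zeta,\cdot)}(w)$ is
subharmonic or identically $-\infty$.
\end{thm}

The theorem in \cite{Bern} concerns pseudoconvex domains with the Lebesgue
measure. It applies here because $\C\times\T$ is pseudoconvex and the density of
$\nu$ is $\pi^{-n}\exp(-\sum_j\log|z_j|^2)$, whose exponent is pluriharmonic on
$\T$.

\section{Balanced weights}\label{balanced_section}

Let $S$, $p$ and $P$ be as in Theorem \ref{mainthm}, put $N:=\#S$, and fix
$\lambda>0$. Note that $0\in\Int(P)$. For $b=(b_m)\in\R^S$, define
\[
\phi_b(x):=\log\sum_{m\in S}e^{b_m+\langle m-p,x\rangle},\qquad
Z(b):=\int_{\R^n}e^{-\lambda\phi_b}dx.
\]
The difference $\phi_b-h_P$ is bounded, locally uniformly in $b$. So $Z(b)$ is
finite and may be differentiated under the integral sign.

\begin{proposition}\label{balanced_prop}
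There exists $b\in\R^S$ such that, for every $m\in S$,
\[
\frac{1}{Z(b)}\int_{\R^n}e^{b_m+\langle m-p,x\rangle-\phi_b}\,
e^{-\lambda\phi_b}dx=\frac{1}{N}.
\]
\end{proposition}

\begin{proof}
These equations say that $b$ is a critical point of
\[
D(b):=-\frac{1}{\lambda}\log Z(b)-\frac{1}{N}\sum_{m\in S}b_m.
\]
We show that $D$ attains its infimum. For $c\in\R$ and $y\in\R^n$, the
substitution
\[
b_m\mapsto b_m+c+\langle m-p,y\rangle
\]
changes $\phi_b(x)$ into $\phi_b(x+y)+c$. It preserves $D$, since
$\sum_{m\in S}(m-p)=0$.

The function $\psi_b(x):=\max_{m\in S}(b_m+\langle m-p,x\rangle)$ attains its
minimum, because $0\in\Int(P)$. By the above substitution, it is enough to
minimize $D$ on the closed set
\[
\mathcal{N}:=\{b\in\R^S\,|\,\psi_b\geq 0\text{ and }\psi_b(0)=0\}.
\]
Let $b\in\mathcal{N}$ and $R:=\max_m|b_m|$. All $b_m$ are nonpositive, so
$-\sum_mb_m\geq R$. Choose $\rho>0$ with $h_P(x)\geq\rho|x|$ for all $x$. Then
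\[
\phi_b(x)\geq\psi_b(x)\geq\max\{0,\rho|x|-R\}.
\]
Hence $Z(b)\leq C(1+R)^n$ with $C$ independent of $b$, and
\[
D(b)\geq\frac{R}{N}-\frac{1}{\lambda}\log\bigl(C(1+R)^n\bigr).
\]
The right-hand side tends to infinity with $R$. Thus the continuous function $D$
has a minimum on $\mathcal{N}$.
\end{proof}

Fix such a $b$ from now on, and put
\[
\phi:=\phi_b,\qquad B(z):=\sum_{m\in S}e^{b_m}|z^m|^2,\qquad
d\mu:=Z(b)^{-1}e^{-\lambda\phi}d\nu.
\]
Then $\phi=\log B-\langle p,x\rangle$, and $\mu$ is a probability measure on $\T$.

For $k\geq 1$, let $S_k:=S+\cdots+S$ be the $k$-fold sumset, and put
$V_k:=V(S_k)$. We can write
\[
B^k=\sum_{m\in S_k}c_{k,m}|z^m|^2,\qquad
c_{k,m}:=\sum_{m_1+\cdots+m_k=m}e^{b_{m_1}+\cdots+b_{m_k}}>0.
\]
Give $V_k$ the inner product for which the $c_{k,m}^{1/2}z^m$ are orthonormal, and
denote its norm by $|\cdot|_k$. Every orthonormal basis $\{f_j\}$ of $V_k$
satisfies $\sum_j|f_j(z)|^2=B(z)^k$.

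Distinct monomials are orthogonal for the rotation invariant measure $B^{-1}\mu$.
So Proposition \ref{balanced_prop} means that
\begin{equation}\label{balanced_eq}
\int_\T\frac{|f(z)|^2}{B(z)}\,d\mu=\frac{|f|_1^2}{N}
\qquad\text{for all }f\in V_1.
\end{equation}

\section{The mean order of vanishing}\label{order_section}

We keep the notation of Section \ref{balanced_section}. Let $a_{k,j}$ be the
orders of $S_k$, so that $a_{1,j}=a_j$. For $w\in\T$, take an orthonormal basis
$\{f_j\}$ of $V_k$ adapted to $w$, and define functions on $\T$ by
\[
Q_{k,w}^l:=\sum_{a_{k,j}\geq l}|f_j|^2,\qquad
g_{k,w}:=\frac{1}{kB^k}\sum_{l\geq 1}Q_{k,w}^l
=\frac{1}{k}\cdot\frac{\sum_ja_{k,j}|f_j|^2}{\sum_j|f_j|^2}.
\]
They do not depend on the basis, because $Q_{k,w}^l(z)$ is the maximum of
$|f(z)|^2$ on the unit ball of $\sF_w^lV_k$. We have
$0\leq g_{k,w}\leq\max_ja_{k,j}/k$, and this bound is independent of $w$. By
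\eqref{balanced_eq},
\begin{equation}\label{mean_eq}
\int_\T g_{1,w}\,d\mu=\bar a(S)\qquad\text{for every }w\in\T.
\end{equation}

\subsection{An estimate at a fixed point}

By Lemma \ref{space_lem}, the space $\sH:=\sH(\lambda\phi)$ has the orthogonal
basis $\{z^u\}_{u\in I(\lambda P)}$. In particular, it contains the constants.
Let $\kappa_w\in\sH$ be the unit vector obtained by normalizing the reproducing
kernel
\begin{equation}\label{kernel_eq}
\sum_{u\in I(\lambda P)}\frac{\overline{w^u}}{\|z^u\|_{\lambda\phi}^2}\,z^u.
\end{equation}

\begin{proposition}\label{point_prop}
For every $k\geq 1$ and $w\in\T$, we have
\[
\int_\T g_{k,w}\,|\kappa_w|^2e^{-\lambda\phi}d\nu\leq\frac{n}{\lambda}.
\]
\end{proposition}

\begin{proof}
With the basis $\{f_j\}$ above, put
\[
\Psi_t(z):=\frac{\lambda}{k}\log\sum_je^{ta_{k,j}}|f_j(z)|^2
-\lambda\langle p,x\rangle\qquad(t\in\R).
\]
Then $\Psi_0=\lambda\phi$, and $\partial_t\Psi_t=\lambda g_{k,w}$ at $t=0$. The
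derivative $\partial_t\Psi_t$ is bounded on $\R\times\T$, so $\sH(\Psi_t)=\sH$ as
vector spaces.

The functions $e^{\zeta a_{k,j}/2}f_j(z)$ are holomorphic on $\C\times\T$ and have
no common zero, and $\langle p,x\rangle$ is pluriharmonic. Hence
$\Psi_{\operatorname{Re}\zeta}(z)$ is smooth and plurisubharmonic. By Theorem
\ref{bern_thm}, the finite function
\[
L(t):=\log K_{\Psi_t}(w)
\]
is convex.

We bound its growth. In this paragraph the constants are independent of $t$. Near
$w$ we have $|f_j(z)|^2\leq C_1|z-w|^{2a_{k,j}}$. So for a small $\varepsilon>0$
and all $t\geq 0$, we have $\Psi_t\leq C_2$ on the ball
$|z-w|\leq\varepsilon e^{-t/2}$. The volume of this ball is a constant times
$e^{-nt}$. The mean value inequality gives
\[
|h(w)|^2\leq C_3\,e^{nt}\,\|h\|_{\Psi_t}^2\qquad(h\in\sH).
\]
Thus $L(t)\leq nt+\log C_3$ for $t\geq 0$. By convexity, $L'(0)\leq n$.

To compute $L'(0)$, extend $h_1:=\kappa_w$ to an orthonormal basis
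$h_1,\dots,h_r$ of $\sH$. Then $h_2,\dots,h_r$ vanish at $w$. Let $M(t)$ be the
Gram matrix of this basis in $\sH(\Psi_t)$. We have
$K_{\Psi_t}(w)=|h_1(w)|^2(M(t)^{-1})_{11}$, and $M(0)$ is the identity. Therefore
\[
L'(0)=-M_{11}'(0)=\lambda\int_\T g_{k,w}\,|\kappa_w|^2e^{-\lambda\phi}d\nu.
\qedhere
\]
\end{proof}

\subsection{Comparison of the levels}

The next lemma is needed only for the case of equality.

\begin{lemma}\label{level_lem}
For every $k\geq 1$ and $w\in\T$, we have
\[
g_{k,w}\geq g_{1,w}+\frac{Q_{k,w}^{ka_N+1}}{kB^k}.
\]
\end{lemma}

\begin{proof}
The multiplication map $\pi\colon V_1^{\otimes k}\to V_k$ has operator norm at
most one. Indeed, it sends the tensor product of the unit vectors
$e^{b_{m_i}/2}z^{m_i}$, where $m_1+\cdots+m_k=m$, to the unit vector
$c_{k,m}^{1/2}z^m$ multiplied by
$(e^{b_{m_1}+\cdots+b_{m_k}}/c_{k,m})^{1/2}$. For fixed $m$ the squares of these
factors add up to one, and the Cauchy--Schwarz inequality applies.

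Let $f_1,\dots,f_N$ be an orthonormal basis of $V_1$ adapted to $w$. For
$J=(j_1,\dots,j_k)$, put $f_J:=f_{j_1}\cdots f_{j_k}$ and
$a_J:=a_{j_1}+\cdots+a_{j_k}$. Let $U^l\subset V_1^{\otimes k}$ be spanned by the
tensors $f_{j_1}\otimes\cdots\otimes f_{j_k}$ with $a_J\geq l$. Then $\pi$ maps
the unit ball of $U^l$ into the unit ball of $\sF_w^lV_k$. Maximizing the squared
modulus of the value at $z$ over these balls, we get
\[
\sum_{a_J\geq l}|f_J(z)|^2\leq Q_{k,w}^l(z).
\]
The sum of the left-hand sides over $1\leq l\leq ka_N$ is
$\sum_Ja_J|f_J|^2=kB^kg_{1,w}$. The sum defining $kB^kg_{k,w}$ contains the
right-hand sides and also the term $l=ka_N+1$.
\end{proof}

\subsection{Moving the point to infinity}

\begin{thm}\label{order_thm}
Assume that the origin is not a convex combination of nonzero points of
$I(\lambda P)$. Then
\[
\bar a(S)\leq\frac{n}{\lambda}.
\]
If equality holds, then $\sF_w^{ka_N+1}V_k=0$ for all $k\geq 1$ and $w\in\T$.
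\end{thm}

\begin{proof}
The set $I(\lambda P)$ is finite. By separation, there is $\xi\in\R^n$ with
$\langle u,\xi\rangle<0$ for every nonzero $u\in I(\lambda P)$. Put
$w_s:=(e^{s\xi_1},\dots,e^{s\xi_n})$. For $w=w_s$, every nonconstant term of
\eqref{kernel_eq} tends to zero as $s\to+\infty$. Hence $\kappa_{w_s}$ converges
in $\sH$ to the constant $Z(b)^{-1/2}$, and
\[
|\kappa_{w_s}|^2e^{-\lambda\phi}d\nu\longrightarrow d\mu
\]
in total variation. For fixed $k$, the functions $g_{k,w_s}$ are uniformly
bounded. So Proposition \ref{point_prop} implies
\begin{equation}\label{limit_eq}
\limsup_{s\to+\infty}\int_\T g_{k,w_s}\,d\mu\leq\frac{n}{\lambda}.
\end{equation}
For $k=1$, this and \eqref{mean_eq} give the first assertion.

Suppose that $\sF_w^{ka_N+1}V_k\neq 0$ for some $k$ and $w$. Then the same is true
for this $k$ and every $w$. By compactness,
\[
\delta:=\min\left\{\int_\T\frac{|f(z)|^2}{kB(z)^k}\,d\mu\,\bigg|\,
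f\in V_k,\ |f|_k=1\right\}
\]
is positive. Lemma \ref{level_lem} and \eqref{mean_eq} give
$\int g_{k,w}\,d\mu\geq\bar a(S)+\delta$ for every $w$. By \eqref{limit_eq}, we
get $\bar a(S)<n/\lambda$.
\end{proof}

\section{Proofs}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $N=\#S=\binom{n+\sigma}{n}$. Lemma \ref{jet_lem} and Theorem
\ref{order_thm} give
\begin{equation}\label{chain_eq}
\frac{n}{n+1}\,\sigma\leq\bar a(S)\leq\frac{n}{\lambda}=\frac{n}{n+1}\,\tau.
\end{equation}
Hence $\sigma\leq\tau$, which is the desired inequality. If $\tau$ is an integer
and $S=\tau\Delta_n\cap\Z^n$, then $\lambda P=\Sigma_n$, $I(\Sigma_n)=\{0\}$, and
$\#S=\binom{n+\tau}{n}$. So the bound is attained.

Conversely, assume that $\sigma=\tau$. Then both inequalities in \eqref{chain_eq}
are equalities. Fix $w=(1,\dots,1)$. By Lemma \ref{jet_lem}, $\tau=a_N$ is a
positive integer and $V_1\to\sO_{\T,w}/\dm_w^{\tau+1}$ is bijective.

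\emph{Step 1: the toric variety of $S$ is $\pr^n$.}
Put $V_0:=\C$ and $X:=\Proj\bigoplus_{k\geq 0}V_k$. Let
$\gr V_k\subset\C[y_1,\dots,y_n]$ be the span of the lowest order terms of the
elements of $V_k$, in the coordinates $y_j=z_j-1$. Then $\gr V_1$ is the space
$\C[y]_{\leq\tau}$ of polynomials of degree at most $\tau$. Taking products, we
get $\gr V_k\supset\C[y]_{\leq k\tau}$. The opposite inclusion is the second
assertion of Theorem \ref{order_thm}. Thus $\bigoplus_k\gr V_k$ is the section
ring of $(\pr^n,\sO(\tau))$.

Consider the graded $\C[t]$-algebra
\[
\sR:=\bigoplus_{k\geq 0}\sR_k,\qquad
\sR_k:=\bigoplus_{l\in\Z}t^{-l}\sF_w^lV_k.
\]
Each $\sR_k$ is a free $\C[t]$-module of finite rank. The fiber of $\sR$ at $t=0$
is $\bigoplus_k\gr V_k$, and its other fibers are isomorphic to $\bigoplus_kV_k$.
All of them are generated in degree one. So $\Sym^k\sR_1\to\sR_k$ is surjective,
by Nakayama's lemma. It follows that $\Proj\sR$ is a flat projective family over
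the affine line, with fiber $\pr^n$ at $0$ and fiber $X$ elsewhere. It is smooth
over a neighborhood of $0$. A compact complex manifold $Y$ with $H^1(Y,T_Y)=0$ is
isomorphic to all of its small deformations \cite{FN}. Hence $X\simeq\pr^n$. The
ample line bundle $\sO_X(1)$ has degree $\tau^n$, so it is $\sO(\tau)$. Comparing
dimensions, we get $V_1=H^0(\pr^n,\sO(\tau))$.

\emph{Step 2: $S$ is a dilated standard simplex in a sublattice.}
The torus $\T$ acts on $X\simeq\pr^n$. Choose homogeneous coordinates
$X_0,\dots,X_n$ in which the action is diagonal. The rational functions $X_i/X_0$
are eigenfunctions of $\T$ in $\C(z_1,\dots,z_n)$, so they are constant multiples
of monomials $z^{v_i}$. The vectors $v_1,\dots,v_n\in\Z^n$ are linearly
independent, since these functions are algebraically independent. Likewise,
$X_0^\tau\in V_1$ is a multiple of a monomial $z^{m_0}$. Therefore
\[
S=m_0+\Bigl\{\sum_{i=1}^n\alpha_iv_i\,\Big|\,\alpha\in\tau\Delta_n\cap\Z^n\Bigr\}.
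\]

\emph{Step 3: the sublattice $\Lambda:=\sum_i\Z v_i$ equals $\Z^n$.}
Give the point $\sum_{i=1}^n\eta_iv_i$ the coordinates $(\eta_0,\dots,\eta_n)$,
where $\eta_0:=-\sum_{i=1}^n\eta_i$. Then $\Lambda$ consists of the points with
integer coordinates, and $\Int(\lambda P)$ consists of the points with
$\eta_i>-1$ for all $0\leq i\leq n$.

Suppose that there is $u\in\Z^n\setminus\Lambda$. Let $r\in[0,1)^{n+1}$ be the
vector of the fractional parts of its coordinates. Then $d:=\sum_ir_i$ is an
integer. The vector $r$ lies in the polytope
\[
\Bigl\{\epsilon\in[0,1]^{n+1}\,\Big|\,\sum_i\epsilon_i=d,\text{ and }
\epsilon_i=0\text{ whenever }r_i=0\Bigr\},
\]
all of whose vertices belong to $\{0,1\}^{n+1}$. For each vertex $\epsilon$, the
point with coordinates $r-\epsilon$ is congruent to $u$ modulo $\Lambda$. It is
therefore a nonzero point of $\Z^n$. Its coordinates exceed $-1$, so it belongs to
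$I(\lambda P)$. The origin is a convex combination of these points, contrary to
the assumption. Hence $\Lambda=\Z^n$, and $S$ is unimodularly equivalent to
$\tau\Delta_n\cap\Z^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BH_cor}]
Put $S:=K\cap\Z^n$ and $\lambda:=\lambda_1(K)$. Let $E$ be the linear span of $S$,
and put $k:=\dim E$. If $k=0$, the inequality is clear and strict. Assume that
$k\geq 1$. The centroid of $S$ is the origin. Every point in the relative interior
of $\lambda\conv(S)$ lies in $\lambda'K$ for some $\lambda'<\lambda$, so this
relative interior contains no nonzero lattice point. Theorem \ref{mainthm} for the
lattice $E\cap\Z^n$ gives
\[
\#S\leq\binom{k+(k+1)/\lambda}{k}\leq\binom{n+(n+1)/\lambda}{n},
\]
and the second inequality is strict if $k<n$.

Assume that equality holds. Then $k=n$, and $S$ is unimodularly equivalent to
$\tau\Delta_n\cap\Z^n$ with $\tau=(n+1)/\lambda$. Its centroid is a lattice point,
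so $q:=\tau/(n+1)=1/\lambda$ is an integer. After applying an element of
$\GL_n(\Z)$, we have $\conv(S)=q\Sigma_n$, and thus $\Sigma_n\subset\lambda K$.
Each facet of $\Sigma_n$ has a lattice point in its relative interior, namely
$-e_i$ for the facet $x_i=-1$, and $e_1$ for the remaining facet. If $\lambda K$
contained a point beyond one of these facets, the corresponding lattice point
would belong to $I(\lambda K)=\{0\}$. Hence $K=q\Sigma_n$. Conversely,
$\lambda_1(q\Sigma_n)=1/q$, and $q\Sigma_n$ has $\binom{n+q(n+1)}{n}$ lattice
points.
\end{proof}

\begin{remark}\label{general_rmk}
Let $K$ be any convex body with $0\in\Int(K)$, let $p$ be the centroid of
$K\cap\Z^n$, and let $\varepsilon\geq 0$ satisfy $-p\in\varepsilon K$. Then
$K-p\subset(1+\varepsilon)K$, and the same argument gives
\[
\#(K\cap\Z^n)\leq\binom{n+(n+1)(1+\varepsilon)/\lambda_1(K)}{n}.
\]
We do not know how to remove the factor $1+\varepsilon$ for a general centered
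body.
\end{remark}

\begin{proof}[Proof of Corollary \ref{vol_cor}]
Suppose that the origin is not a convex combination of nonzero points of $I(K)$.
For $j\in\Z_{>0}$, let $p_j$ be the centroid of $A_j:=jK\cap\Z^n$. Since $K$ is
centered, the convergence of Riemann sums gives $\#A_j/j^n\to\vol(K)$ and
$p_j/j\to 0$. Fix $0<\theta<1$. For large $j$, the set $A_j$ is not contained in
an affine hyperplane, and
\[
\frac{\theta}{j}\bigl(\conv(A_j)-p_j\bigr)\subset\theta K-\frac{\theta}{j}\,p_j
\subset K.
\]
So Theorem \ref{mainthm} applies to $A_j$ with $\lambda=\theta/j$, and
\[
\#A_j\leq\binom{n+j(n+1)/\theta}{n}.
\]
Divide by $j^n$, and let $j\to\infty$ and then $\theta\to 1$. We obtain
$\vol(K)\leq(n+1)^n/n!$, a contradiction.
\end{proof}

\end{document}
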